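\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\title[Mahler's Problem for Unitarily Invariant Bodies]{Sharp Free Mahler Inequalities and the Volume Product of Unitarily Invariant Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constants and all extremal functions in the one dimensional free inverse Santal\'o inequality, both for even and for arbitrary convex potentials. The proof uses the concavity of the logarithmic energy along monotone transport to reduce the problem to a two dimensional cone. We also solve Mahler's problem for unitarily invariant convex bodies of $n\times n$ matrices for all large $n$. Among unitarily invariant norms, only the operator norm and the trace norm minimize the volume product. Among conjugation invariant bodies of traceless Hermitian matrices, only the set of quantum states does, up to dilation and reflection.
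\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ma}, Mahler studies the least value of the volume product $\cP(K)=|K|\,|K^{\circ}|$, where $K\subset\R^{N}$ is a convex body with the origin in its interior and $K^{\circ}$ is its polar. The bounds known as Mahler's conjectures are
\begin{equation}\label{mahler}
\cP(K)\ge \frac{4^{N}}{N!}\quad\text{if }K=-K,\qquad
\cP(K)\ge \frac{(N+1)^{N+1}}{(N!)^{2}}\quad\text{in general}.
\end{equation}
They were proved up to a factor $c^{N}$ in \cite{BM}, with an improved constant in \cite{Ku}, and full proofs were recently announced in \cite{O1,O2}. If $B$ is the Euclidean ball, \eqref{mahler} bounds $(\cP(K)/\cP(B))^{1/N}$ from below by $2/\pi-o(1)$ and $e/(2\pi)-o(1)$ respectively.

The same question can be asked for the bodies invariant under a given group. Saint Raymond \cite{SR1} answered it for unconditional bodies, Barthe and Fradelizi \cite{BF} for bodies with the symmetries of a regular polytope, and Iriyeh and Shibata \cite{IS} for the rotation groups of the cube and the simplex. These groups are finite and the minimizers are polytopes. For the unit balls of unitarily invariant matrix norms no polytope is admissible, and \eqref{mahler} does not give the answer. The volumes of particular invariant bodies are well studied, see \cite{SR2,KPT1} for Schatten balls and \cite{ZS} for the set of quantum states. To our knowledge, neither the minimizers nor the exponential rate of the minimum were known.

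The large dimension form of this problem belongs to free probability. Put $\chi(\mu)=\iint\log|x-y|\,\mu(dx)\mu(dy)$. The free pressure of a potential $f$ on the real line (see \cite{H}) is
\begin{equation}\label{eta}
\eta(f)=\frac34+\frac12\log(2\pi)+\sup_{\mu}\Big\{\chi(\mu)-\int f\,d\mu\Big\},
\end{equation}
the supremum being over compactly supported probability measures. Let $f^{*}$ be the Legendre transform of $f$. Diez \cite{Di} proves a free Santal\'o inequality, which for even $f$ says that $\eta(f)+\eta(f^{*})\le\log(2\pi)$. He also gives an inverse inequality for even convex $f$, modelled on Mahler's, and points to the arcsine law as the counterpart of the extremal segment \cite[Theorem 18]{Di}. The lower bounds which correspond to \eqref{mahler}, through its functional form \cite{FM} and random matrix approximation, are $\log4$ for even $f$ and $1$ in general.

Our first aim is to replace these by the optimal constants. We prove in Theorem~\ref{free} that for convex $f$,
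\begin{equation}\label{intro1}
\eta(f)+\eta(f^{*})\ge\log\frac{\pi^{2}}{2}\quad\text{if $f$ is even},\qquad
\eta(f)+\eta(f^{*})\ge\log\frac{2\pi}{\sqrt e}\quad\text{in general},
\end{equation}
and we find all cases of equality. The extremal measures are the arcsine and Ullman laws for the first inequality, and two Marchenko--Pastur laws for the second. The main tool is the concavity of $\chi$ along monotone transport \cite{Bl,P}. It allows us to mix a few explicit measures, and what is left to check is a bilinear inequality in the plane.

Our other aim is the matrix problem itself. Theorem~\ref{main} gives the exact minimizers for every sufficiently large $n$, over the real and the complex numbers. They are the unit balls of the operator norm and the trace norm in the symmetric case, and the set of quantum states in the general case. In particular, for invariant bodies the constants $2/\pi$ and $e/(2\pi)$ above become $\pi/4$ and $1/\sqrt e$, and these are optimal. Small values of $n$ are not covered. We make no use of \eqref{mahler}.

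\section{Free Mahler Inequalities}

We treat the symmetric case (S) and the general case (G) together. Let $\cC$ be the cone of bounded nonincreasing functions on $(0,1)$ which are nonnegative in case (S) and have mean zero in case (G). Write $\ip xy=\int_{0}^{1}xy$. For $x\in\cC$ and $t$ uniform on $(0,1)$, let $\mu_{x}$ be the law of $\pm x(t)$ with an independent fair sign in case (S), and the law of $x(t)$ in case (G). Set $W(x)=\exp\chi(\mu_{x})$.

Everything below rests on the next lemma. It is the convexity argument used by Popescu \cite{P} for the free Talagrand inequality; see also \cite{Bl} and the free Brunn--Minkowski inequality of \cite{L}.

\begin{lemma}\label{conc}
If $g_{k}\in\cC$, $W(g_{k})\ge1$ and $\theta_{k}\ge0$, then $W(\sum\theta_{k}g_{k})\ge\sum\theta_{k}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{logW}
\log W(x)=\begin{cases}
\iint_{s<t}\big[\log(x(s)-x(t))+\log(x(s)+x(t))\big]\,ds\,dt&\text{in case (S)},\\[2pt]
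2\iint_{s<t}\log(x(s)-x(t))\,ds\,dt&\text{in case (G)}.
\end{cases}
\end{equation}
The arguments of the logarithms are linear in $x$ and nonnegative on $\cC$, so $\log W$ is concave. Since $W$ is homogeneous of degree one, the claim follows.
\end{proof}

For $x,y\in\cC$, write $x\prec y$ if $\int_{0}^{t}x\le\int_{0}^{t}y$ for all $t$. By the Hardy--Littlewood--P\'olya theorem \cite{MOA}, this implies $\int f(c+x)\le\int f(c+y)$ for every lower semicontinuous convex $f$ and every constant $c$, provided that in case (S) $f$ is even and $c=0$. Define
\[
\text{(S)}\quad \omega_{t}=\mathbf 1_{(0,t)},\quad r(t)=t;\qquad\qquad
\text{(G)}\quad \omega_{t}=\frac{\mathbf 1_{(0,t)}-t}{1-t},\quad r(t)=\frac t{1-t},
\]
for $0<t<1$, and also for $t=1$ in case (S). In both cases
\[
\ip{\omega_{s}}{\omega_{t}}=\min(r(s),r(t)).
\]
The \emph{profile} of $a\in\cC$ is the function $A$ given by $A(r(t))=\ip a{\omega_{t}}$ and $A(0)=0$. The order $\prec$ is the pointwise order of profiles. The step functions in $\cC$ are the nonnegative combinations of the $\omega_{t}$. Hence their profiles are concave and nondecreasing, and $x\prec y$ implies $\ip ax\le\ip ay$ for every step function $a\in\cC$. Concave profiles are also used in \cite{FGZ}, for the classical inequality on the line.

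We need three classical equilibrium measures, see \cite[Chapters I and IV]{ST} and \cite[Section 5.3]{HP}.
\begin{itemize}
\item The arcsine law on $[-1,1]$ has $\chi=-\log2$. It is the only maximizer of $\chi$ among probability measures on $[-1,1]$.
\item The Ullman law, with density $\pi^{-2}\arccosh(\pi/|x|)$ on $[-\pi,\pi]$, has first absolute moment $1$ and $\chi=\log(\pi/2)-1/2$. It is the only maximizer of $\chi(\mu)-\int|x|\,d\mu$ among probability measures on $\R$ with finite first moment.
\item The Marchenko--Pastur law, with density $(2\pi)^{-1}\sqrt{(4-x)/x}$ on $[0,4]$, has mean $1$ and $\chi=-1/2$. It is the only maximizer of the same functional on $[0,\infty)$.
\end{itemize}
For the last two, $2\int\log|x-y|\,\mu(dy)-|x|$ is constant on the support, and does not exceed this constant on $\R$, respectively on $[0,\infty)$.

Define $\xi,\zeta\in\cC$ as follows. In case (S), $\mu_{\xi}$ is the arcsine law and $\mu_{\zeta}$ is the Ullman law. In case (G), they are the laws of $1-\lambda$ and $\lambda-1$, where $\lambda$ has the Marchenko--Pastur law. Both functions are strictly decreasing and extend continuously to $[0,1]$. Put
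\[
\kappa=W(\xi)W(\zeta)=\frac{\pi}{4\sqrt e}\ \text{ in case (S)},\qquad
\kappa=W(\xi)W(\zeta)=\frac1e\ \text{ in case (G)}.
\]

Now fix $(t_{1},t_{2})=(\frac14,\frac34)$ in case (S) and $(t_{1},t_{2})=(\frac6{25},\frac{19}{25})$ in case (G), and let $\rho_{i}=r(t_{i})$. Let $\cC_{2}$ be the cone generated by $\omega_{t_{1}}$ and $\omega_{t_{2}}$. Its elements are constant on the three intervals into which $t_{1},t_{2}$ divide $(0,1)$. Let $h(z)\in\cC_{2}$ take on these intervals the values $1,z,0$ in case (S), and the values $1,z,-1$ minus their mean $13z/25$ in case (G).

\begin{lemma}\label{tests}
For each of the pairs $(z,v)$ in the list
\[
\text{\rm(S)}\ \ (\tfrac56,1),\ (\tfrac12,0.88),\ (\tfrac2\pi-\tfrac12,e^{-1/2});\qquad
\text{\rm(G)}\ \ (\pm\tfrac14,0.85),\ (\pm\tfrac34,0.728),\ (\pm\tfrac{25}{26},e^{-1/2}),
\]
there is $g\in\cC$ with $g\prec h(z)$ and $2W(g)\ge v$. Moreover, for all small $\sigma>0$,
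\begin{equation}\label{ends}
\xi\prec(1-\sigma)\omega_{t_{2}}+\sigma\omega_{t_{1}},\qquad
\zeta\prec(1-\sigma)\frac{\omega_{t_{1}}}{\rho_{1}}+\sigma\frac{\omega_{t_{2}}}{\rho_{2}}.
\end{equation}
\end{lemma}

\begin{proof}
For $h\in\cC_{2}$, the function $t\mapsto\int_{0}^{t}h$ is the minimum of $\lambda t+\int(h-\lambda)_{+}$ over the three values $\lambda$ of $h$. On the other hand $\int_{0}^{t}g\le\lambda t+\int(g-\lambda)_{+}$ for every $\lambda$. Thus it is enough to find a probability measure $\nu$ on $[-1,1]$ with $2e^{\chi(\nu)}\ge v$ such that
\begin{align*}
\text{(S)}\quad&\nu\text{ is symmetric},\quad \int|x|\,d\nu\le\frac14+\frac z2,\quad T:=\int(|x|-z)_{+}\,d\nu\le t_{1}(1-z);\\
\text{(G)}\quad&\int x\,d\nu=\frac{13z}{25},\quad T:=\int(x-z)_{+}\,d\nu\le t_{1}(1-z).
\end{align*}
Then $g$ is defined by taking for $\mu_{g}$ the centered translate of $\nu$. In case (G), reflection reduces us to $z>0$.

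For $\gamma\le0$ and $|\alpha|\le1+\gamma$, consider the probability measure
\[
\nu_{\alpha,\gamma}(dx)=\frac{1+\alpha x+\gamma(2x^{2}-1)}{\pi\sqrt{1-x^{2}}}\,dx .
\]
Its mean is $\alpha/2$. The expansion $\log|x-y|=-\log2-\sum_{k\ge1}\frac2kT_{k}(x)T_{k}(y)$ in Chebyshev polynomials gives $2e^{\chi(\nu_{\alpha,\gamma})}=e^{-\alpha^{2}/2-\gamma^{2}/4}$. With $z=\cos\phi$,
\[
\pi\int(x-z)_{+}\,d\nu_{\alpha,\gamma}=\sin\phi-\phi\cos\phi+\frac\alpha2(\phi-\sin\phi\cos\phi)+\frac\gamma3\sin^{3}\phi .
\]
Let $\upsilon$ be the Ullman law rescaled to $[-1,1]$. Then $2e^{\chi(\upsilon)}=e^{-1/2}$ and
\[
\pi\int(|x|-z)_{+}\,d\upsilon=\sqrt{1-z^{2}}-2z\arccos z+z^{2}\arccosh(1/z).
\]
These formulas give the following table.
\[
\begin{array}{c|c|c|c|c|c}
 & z&\nu&T\le&t_{1}(1-z)\ge&2e^{\chi(\nu)}\\ \hline
\text{(S)}&5/6&\nu_{0,0}&0.0412&0.0416&1\\
&1/2&\nu_{0,-0.7}&0.1216&0.125&0.8847\ldots\\
&2/\pi-1/2&\upsilon&0.2066&0.2158&e^{-1/2}\\ \hline
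\text{(G)}&1/4&\nu_{0.26,-0.71}&0.1795&0.18&0.8522\ldots\\
&3/4&\nu_{0.78,-0.22}&0.0594&0.06&0.7288\ldots\\
&25/26&\nu_{1,0}&0.0046&0.0092&e^{-1/2}
\end{array}
\]
In the first three rows $\int|x|\,d\nu$ equals $2/\pi$, $23/(15\pi)$ and $1/\pi$, while $1/4+z/2$ equals $2/3$, $1/2$ and $1/\pi$. In the last three rows the mean is $13z/25$. This proves the first claim.

In particular $\xi\prec h(\frac56)$ and $\zeta\prec\pi h(\frac2\pi-\frac12)$ in case (S), while $\xi\prec2h(\frac{25}{26})$ and $\zeta\prec2h(-\frac{25}{26})$ in case (G). Each right hand side is $c_{1}\omega_{t_{1}}+c_{2}\omega_{t_{2}}$ with $c_{1},c_{2}>0$. For $\xi$ we have $c_{1}+c_{2}=1$, and for $\zeta$ we have $c_{1}\rho_{1}+c_{2}\rho_{2}=1$. This gives \eqref{ends}, because both right hand sides there increase for $\prec$ when $\sigma$ decreases.
\end{proof}

Enumerate the pairs of Lemma~\ref{tests} as $(z_{k},v_{k})$ and multiply the corresponding $g$ and $h(z_{k})$ by $2/v_{k}$. We obtain $g_{k}\in\cC$ and $h_{k}\in\cC_{2}$ with
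\[
g_{k}\prec h_{k},\qquad W(g_{k})\ge1 .
\]
For $a\in\cC$, set $D(a)=\min_{k}\ip a{h_{k}}$. This function is homogeneous, and it is continuous and positive on $\cC_{2}\setminus\{0\}$.

\begin{lemma}\label{plane}
For nonzero $a,b\in\cC_{2}$,
\[
\ip ab\ge\kappa D(a)D(b).
\]
Equality is possible only if one of $a,b$ is a multiple of $\omega_{t_{1}}$ and the other is a multiple of $\omega_{t_{2}}$.
\end{lemma}

\begin{proof}
Give $a$ the coordinates $(p,q)$ defined by $\ip a{h(z)}=p+qz$, and give $b$ the coordinates $(p',q')$. If $\alpha_{1},\alpha_{2},\alpha_{3}$ are the integrals of $a$ over the three intervals, then $p=\alpha_{1}-\alpha_{3}$ and $q=\alpha_{2}$. Therefore
\begin{align*}
\text{(S)}\quad&\cC_{2}=\{0\le q\le2p\},&&\ip ab=4pp'+2qq';\\
\text{(G)}\quad&\cC_{2}=\{|q|\le\tfrac{13}{25}p\},&&\ip ab=\tfrac{25}{12}\big(pp'+\tfrac{25}{13}qq'\big).
\end{align*}
By homogeneity we may suppose that $a$ and $b$ lie on the broken line $\{D=2\}$, whose equation is $p=\max_{k}(v_{k}-qz_{k})$. Its two endpoints are multiples of $\omega_{t_{1}}$ and $\omega_{t_{2}}$. By bilinearity, it suffices to show that any two vertices, distinct or not, have scalar product at least $4\kappa$, with equality only for the pair of opposite endpoints.

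In case (S) we have $4\kappa=\pi/\sqrt e<1.906$, and the vertices are
\[
(1,0),\qquad(0.7,\,0.36),\qquad(0.5037\ldots,\,0.7525\ldots),\qquad\frac{\pi}{4\sqrt e}(1,2).
\]
The first and the last have scalar product exactly $4\kappa$. Rounding the last two vertices down to $(0.5,0.75)$ and $(0.476,0.95)$, we see that all other scalar products are at least $1.94$.

In case (G) the vertices are
\[
(0.85,0),\qquad(0.911,\,\pm0.244),\qquad(1.1586\ldots,\,\pm0.5742\ldots),\qquad\frac2{\sqrt e}\Big(1,\pm\frac{13}{25}\Big).
\]
The form $Q=p^{2}-\frac{25}{13}q^{2}$ exceeds $0.722$, $0.715$ and $0.708$ at the first three, and equals $48/(25e)=0.7063\ldots$ at the endpoints. By the reverse Cauchy--Schwarz inequality, any two vertices satisfy
\[
\ip ab\ge\tfrac{25}{12}\big(pp'-\tfrac{25}{13}|qq'|\big)\ge\tfrac{25}{12}\sqrt{Q(a)Q(b)}\ge\frac4e=4\kappa .
\]
Equality requires that both are endpoints and that $qq'<0$.
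\end{proof}

\begin{theorem}\label{free}
Let $f:\R\to(-\infty,\infty]$ be convex and lower semicontinuous, with $0<\int e^{-f}<\infty$. Then
\begin{equation}\label{freeG}
\eta(f)+\eta(f^{*})\ge\log\frac{2\pi}{\sqrt e}.
\end{equation}
Equality holds if and only if, for some $c\in\R$ and $\lambda\ne0$, we have $f(x)=c+\lambda x$ when $\lambda x\ge-1$ and $f(x)=\infty$ otherwise. If $f$ is even, then
\begin{equation}\label{freeS}
\eta(f)+\eta(f^{*})\ge\log\frac{\pi^{2}}2,
\end{equation}
with equality if and only if $f$ or $f^{*}$ has the form $c+\lambda|x|$ with $\lambda>0$.
\end{theorem}

\begin{proof}
Let $\eta_{0}(f)$ be the supremum in \eqref{eta}. In case (G) for \eqref{freeG}, and in case (S) for \eqref{freeS}, we must show that
\begin{equation}\label{goal}
\eta_{0}(f)+\eta_{0}(f^{*})\ge\log\kappa-1 .
\end{equation}
Note that $\eta_{0}(f)>-\infty$. If $0$ is not interior to the domain of $f$, then $f^{*}$ is bounded above on a half line and $\eta_{0}(f^{*})=\infty$. We may therefore assume that both $f$ and $f^{*}$ are finite near $0$ and grow at least linearly.

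For $\theta_{k}\ge0$ and $c\in\R$, with $c=0$ in case (S), put $\Theta=\sum\theta_{k}$ and $x=c+\sum\theta_{k}h_{k}$. Test $\eta_{0}(f)$ with the translate by $c$ of $\mu_{g}$, where $g=\sum\theta_{k}g_{k}$. Lemma~\ref{conc} and $g_{k}\prec h_{k}$ give
\begin{equation}\label{trial}
\eta_{0}(f)\ge\log\Theta-\int_{0}^{1}f(x(t))\,dt .
\end{equation}
The right hand side is concave and upper semicontinuous in $(\theta,c)$, with compact superlevel sets. It is continuous at the points with $c=0$ and all $\theta_{k}$ small and positive. Choose a maximum point. The optimality conditions \cite[Sections 23 and 27]{R} provide a function $a$, constant on each of the three intervals, such that $a(t)\in\partial f(x(t))$ and
\[
\ip a{h_{k}}\ge1/\Theta\quad\text{for all }k,\quad\text{with equality if }\theta_{k}>0 .
\]
In case (G), variation of $c$ also gives $\int a=0$. In case (S) we may take $a=0$ on the third interval, where $x$ and all $h_{k}$ vanish. The three values of $x$ are strictly decreasing and $\partial f$ is monotone, so $a\in\cC_{2}$. Furthermore $D(a)=1/\Theta$ and $\ip ax=1$. Since $f(x)=ax-f^{*}(a)$, \eqref{trial} becomes
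\[
\eta_{0}(f)\ge-\log D(a)-1+\int_{0}^{1}f^{*}(a).
\]
In the same way there is a nonzero $b\in\cC_{2}$ with $\eta_{0}(f^{*})\ge-\log D(b)-1+\int_{0}^{1}f(b)$. Add the two bounds and apply Young's inequality, then Lemma~\ref{plane}:
\begin{align*}
\eta_{0}(f)+\eta_{0}(f^{*})&\ge\ip ab-\log\big(D(a)D(b)\big)-2\\
&\ge\ip ab-\log\ip ab+\log\kappa-2\ \ge\ \log\kappa-1 .
\end{align*}
This is \eqref{goal}.

We turn to equality. The left hand side of \eqref{goal} is unchanged if we add a constant to $f$, replace $f(x)$ by $f(\lambda x)$, or exchange $f$ and $f^{*}$. In case (S), let $f_{0}$ be $0$ on $[-1,1]$ and $\infty$ elsewhere, so that $f_{0}^{*}(y)=|y|$. In case (G), let $f_{0}(x)=-x$ for $x\le1$ and $f_{0}=\infty$ elsewhere, so that $f_{0}^{*}(y)=y+1$ for $y\ge-1$ and $f_{0}^{*}=\infty$ elsewhere. The suprema $\eta_{0}(f_{0})$ and $\eta_{0}(f_{0}^{*})$ are attained at $\mu_{\xi}$ and $\mu_{\zeta}$, and their sum is $\log\kappa-1$. So the functions in the statement give equality.

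Conversely, equality forces $\ip ab=1$, equality in Lemma~\ref{plane}, and $a(t)\in\partial f(b(t))$. Using the invariances, we may assume that $a=\omega_{t_{1}}/\rho_{1}$ and $b=\omega_{t_{2}}$. Their values are $(4,0,0)$ and $(1,1,0)$ in case (S), and $(\frac{19}6,-1,-1)$ and $(1,1,-\frac{19}6)$ in case (G). After adding a constant to $f$, we get
\begin{align*}
\text{(S)}\quad&f=f_{0}\text{ on }[-1,1],&&f^{*}=f_{0}^{*}\text{ on }[-4,4];\\
\text{(G)}\quad&f=f_{0}\text{ on }[-\tfrac{19}6,1],&&f^{*}=f_{0}^{*}\text{ on }[-1,\tfrac{19}6].
\end{align*}
These intervals contain the supports of $\mu_{\xi}$ and $\mu_{\zeta}$. Thus $\eta_{0}(f)\ge\eta_{0}(f_{0})$ and $\eta_{0}(f^{*})\ge\eta_{0}(f_{0}^{*})$, and both must be equalities.

Suppose that $f$ is finite at some point beyond $1$. Then it is Lipschitz near $1$. Replacing $\xi$ by $(1+\epsilon)\xi$ increases $\chi$ by $\log(1+\epsilon)$ and changes $\int f$ by only $o(\epsilon)$, because $\mu_{\xi}$ has no atom at $1$. This is impossible, so $f=\infty$ on $(1,\infty)$, which settles case (S). In case (G), the same argument applied to $\zeta$ shows that $f^{*}=\infty$ on $(-\infty,-1)$. So $f$ has no slope below $-1$, and $f=f_{0}$.
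\end{proof}

\section{Volume Product of Unitarily Invariant Bodies}

We now pass to $n\times n$ matrices with real ($\beta=1$) or complex ($\beta=2$) entries. In the real case ``unitary'' means orthogonal.
\begin{itemize}
\item[(S)] The space consists of all matrices, the group acts by $X\mapsto UXV$ with $U,V$ unitary, and $s(X)$ is the nonincreasing list of singular values.
\item[(G)] The space consists of the traceless self-adjoint matrices, the group acts by $X\mapsto UXU^{*}$, and $s(X)$ is the nonincreasing list of eigenvalues.
\end{itemize}
Let $N$ be the real dimension of the space, and use the scalar product $\frac1n\operatorname{Re}\Tr(X^{*}Y)$. An \emph{invariant body} is a compact convex set with nonempty interior which is preserved by the group. The origin is the only fixed point, so it is interior to such a body and is its Santal\'o point. In case (S), the invariant bodies are the unit balls of unitarily invariant norms.

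Let $L=\{X:s_{1}(X)\le1\}$. In case (S), $L$ is the unit ball of the operator norm and $L^{\circ}$ is that of the normalized trace norm. In case (G), $L^{\circ}=-L=\{X:I+X\ge0\}$, which is the set of quantum states after the change of variable $X\mapsto(I+X)/n$.

\begin{theorem}\label{main}
There is $n_{0}$ such that for $n\ge n_{0}$ and $\beta=1,2$, in both cases {\rm(S)} and {\rm(G)}, every invariant body $K$ satisfies
\[
\cP(K)\ge\cP(L).
\]
Equality holds if and only if $K$ is a positive multiple of $L$ or of $L^{\circ}$.
\end{theorem}

Lemma~\ref{plane} will show that a body violating the theorem resembles $L$ or $L^{\circ}$ in a weak sense. For such bodies we compare the gauges of $K$ and $K^{\circ}$ at random points of $L$ and $L^{\circ}$.

As in \cite{BF}, we work in a Weyl chamber. Identify $(x_{1},\dots,x_{n})$ with the function equal to $x_{i}$ on the $i$th of $n$ equal subintervals of $(0,1)$. The spectra $s(X)$ then fill the cone of functions
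\[
x=\sum_{j=1}^{d}c_{j}\,\omega_{j/n}\in\cC,\qquad c_{j}\ge0,
\]
where $d=n$ in case (S) and $d=n-1$ in case (G). Write $r_{j}=r(j/n)\in[1/n,n]$. The sets $s(L)$ and $s(L^{\circ})$ are the simplices $\sum c_{j}\le1$ and $\sum c_{j}r_{j}\le1$.

By the trace inequalities of von Neumann and Fan \cite{MOA}, the largest scalar product of $X$ with a point in the orbit of $Y$ is $\ip{s(X)}{s(Y)}$. Hence the gauge of an invariant body $K$ at $X$ is $\|s(X)\|_{K}$, where
\[
\|x\|_{K}=\max_{a\in s(K^{\circ})}\ip ax .
\]
We use this definition for all $x\in\cC$. It is sublinear and monotone for $\prec$. The profile $A$ of any $a\in s(K^{\circ})$ is concave and nondecreasing, so $A(r(t))\,\omega_{t}/r(t)\prec a$. Choosing $a$ with $A(r(t))=\|\omega_{t}\|_{K}$, we get
\begin{equation}\label{fund}
\|\omega_{t}/r(t)\|_{K^{\circ}}\le1/\|\omega_{t}\|_{K}.
\end{equation}

Weyl's integration formula \cite[Section 4.1]{AGZ} says that, up to a factor independent of $K$, the volume $|K|$ equals
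\[
V(K)^{N}:=\int_{s(K)}w\,dc_{1}\cdots dc_{d},
\]
where
\[
\text{(S)}\quad w(x)=\prod_{i<j}(x_{i}^{2}-x_{j}^{2})^{\beta}\prod_{i}x_{i}^{\beta-1};\qquad
\text{(G)}\quad w(x)=\prod_{i<j}(x_{i}-x_{j})^{\beta}.
\]
In both cases $w$ is a product of $N-d$ linear forms in $(c_{j})$ with nonnegative coefficients. In particular it is log-concave and nondecreasing in each $c_{j}$. Below, $o(1)$ denotes quantities which tend to $0$ as $n\to\infty$, uniformly in $K$.

\begin{lemma}\label{lower}
For every invariant body $K$ there is $a\in s(K^{\circ})$ with $V(K)D(a)\ge1-o(1)$. Also, if $g\in\cC$ is fixed, $W(g)>0$, $\int\log|g|>-\infty$, and $\|g\|_{K}\le1$, then $V(K)\ge W(g)-o(1)$.
\end{lemma}

\begin{proof}
First suppose that $x\in s(K)$ and that $x_{1}=\sum c_{j}$ is at least a fixed $c>0$. Every $y\in s(L)$ satisfies $y\prec\omega_{d/n}\prec n^{2}\omega_{1/n}\prec n^{2}x/c$. So $s(K)$ contains $(1-1/n)x+cn^{-3}s(L)$. This set has measure $e^{-O(n\log n)}$, and on it $w\ge(1-1/n)^{N}w(x)$. Thus
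\begin{equation}\label{point}
V(K)\ge(1-o(1))\,w(x)^{1/N}.
\end{equation}

Let $\bar g$ be obtained by averaging $g$ over each of the $n$ subintervals, so that $\ip a{\bar g}=\ip ag$ for every spectrum $a$. By Jensen's inequality, $\log(\bar g_{i}-\bar g_{j})$ is at least the mean of $\log(g(s)-g(t))$ over the corresponding square, for $i<j$. The same applies to the other factors of $w$. Comparing with \eqref{logW} and using dominated convergence, we obtain $\liminf w(\bar g)^{1/N}\ge W(g)$. With \eqref{point}, this proves the second claim.

It also shows, by log-concavity of $w$, that $w(x)^{1/N}\ge1-o(1)$ for all $x$ in the convex hull of the $\bar g_{k}$. On this hull $x_{1}$ is bounded below, uniformly in $n$. By the minimax theorem there are $x$ in the hull and $a\in s(K^{\circ})$ with
\[
\|x\|_{K}=\min_{k}\ip a{\bar g_{k}}=\min_{k}\ip a{g_{k}}\le D(a).
\]
Apply \eqref{point} to the body $\|x\|_{K}K$, whose set of spectra contains $x$.
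\end{proof}

The next lemma collects facts of a standard kind. Convergence of the volumes and of the spectral measures of Schatten balls is proved in \cite{SR2,KPT1,KPT2}. We include a proof, following the large deviation arguments of \cite{BG,BDG}, because we need uniform convergence of the spectrum.

\begin{lemma}\label{typical}
We have $V(L)\to W(\xi)$ and $V(L^{\circ})\to W(\zeta)$. Let $X$ and $Y$ be uniform in $L$ and $L^{\circ}$, and put
\[
x=s(X)/\|s(X)\|_{L},\qquad y=s(Y)/\|s(Y)\|_{L^{\circ}} .
\]
For each $\epsilon>0$ there is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn}$,
\[
\|x-\xi\|_{\infty}\le\epsilon\quad\text{and}\quad\|y-\zeta\|_{\infty}\le\epsilon .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lower} gives $\liminf V(L)\ge W(\xi)$ and $\liminf V(L^{\circ})\ge W(\zeta)$. Now take any spectra $x^{n}\in s(L^{\circ})$. Since $\int|x^{n}|\le2$, the measures $\mu_{x^{n}}$ are tight and $\log(1+|x|)$ is uniformly integrable with respect to them. Suppose that they converge to $\mu$ along a subsequence. Replace $\log$ by $\max(\log,-M)$ in $\log w$, let $n\to\infty$, and then let $M\to\infty$. In case (S) the extra factor is harmless, as $\prod x_{i}\le1$. The result is
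\[
\limsup w(x^{n})^{1/N}\le e^{\chi(\mu)} .
\]
In case (S) the limit satisfies $\int|x|\,d\mu\le1$. In case (G) it is carried by $[-1,\infty)$ and has nonpositive mean. Hence $e^{\chi(\mu)}\le W(\zeta)$, with equality only for $\mu=\mu_{\zeta}$.

The simplex $s(L^{\circ})$ has measure $e^{O(n\log n)}$. It follows that $V(L^{\circ})\to W(\zeta)$, and that $\mu_{s(Y)}$ lies in any given weak neighborhood of $\mu_{\zeta}$ outside an event of probability $e^{-cn^{2}}$. The same is true of $\mu_{y}$, because $\|s(Y)\|_{L^{\circ}}<1-\epsilon$ has probability $(1-\epsilon)^{N}$. The argument for $L$ is identical.

The functions $\xi$ and $\zeta$ are continuous and monotone on $[0,1]$. So weak convergence implies uniform convergence once there are no outliers. In case (S), $x$ takes values in $[0,1]$, the range of $\xi$. In case (G), $x$ is distributed as the reflection of $y$. In both cases $y\ge\zeta(1)$. It remains to bound $y_{1}$ from above.

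Put $\tau=2$ in case (S) and $\tau=1$ in case (G). Let $u_{1},\dots,u_{n}\ge0$ have joint density proportional to
\[
\prod_{i<j}|u_{i}^{\tau}-u_{j}^{\tau}|^{\beta}\prod_{i}u_{i}^{(\tau-1)(\beta-1)}e^{-\beta\tau nu_{i}/2},
\]
and let $\bar u$ be their mean. By homogeneity, the ordered list of the $u_{i}/\bar u$ has the law of $y$ in case (S), and that of the $u_{i}/\bar u-1$ has the law of $s(Y)$ in case (G). The variable $\bar u$ has a gamma law with shape parameter at least $N$ and mean tending to $1$. So, outside an event of probability $e^{-cn^{2}}$, $\bar u$ is close to $1$ and the empirical measure of the $u_{i}$ is close to $\nu$. Here $\nu$ is the law of the absolute value of an Ullman variable in case (S) and the Marchenko--Pastur law in case (G). Denote its support by $[0,R]$. We must show that $u_{1}>R+\epsilon$ has exponentially small probability.

For a probability measure $\nu'$ on $[0,\infty)$, let
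\[
\Phi_{\nu'}(u)=\int\log|u^{\tau}-v^{\tau}|\,\nu'(dv)-\tau u/2 .
\]
The function $\Phi_{\nu}$ equals a constant $\ell$ on $[0,R]$. On $[R,\infty)$ it is continuous, strictly concave and at most $\ell$, hence strictly decreasing. Restrict attention to measures $\nu'$ with mean at most $3$. Then $\Phi_{\nu'}(u)$ is jointly upper semicontinuous and at most $\tau\log(u+3)-\tau u/2$, while $\int_{1}^{2}\Phi_{\nu'}$ is continuous in $\nu'$. So there is $\delta>0$ such that, for $\nu'$ near $\nu$,
\[
\sup_{u\ge R+\epsilon}\Phi_{\nu'}(u)\le\ell-2\delta,\qquad\int_{1}^{2}\Phi_{\nu'}(u)\,du\ge\ell-\delta .
\]
Take for $\nu'$ the empirical measure of $u_{2},\dots,u_{n}$. The conditional density of $u_{1}$ is proportional to
\[
u^{(\tau-1)(\beta-1)}e^{-\beta\tau u/2}\exp\big(\beta(n-1)\Phi_{\nu'}(u)\big).
\]
Bounding its normalizing constant from below by Jensen's inequality on $[1,2]$, we find that $u_{1}>R+\epsilon$ has conditional probability $O(e^{-\beta\delta(n-1)})$. A union bound over the $n$ indices finishes the proof.
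\end{proof}

\begin{proposition}\label{local}
There are $\epsilon>0$ and $n_{1}$ with the following property. If $n\ge n_{1}$ and $K$ is an invariant body with
\begin{equation}\label{near}
\|\omega_{t_{2}}\|_{K}\,\|\omega_{t_{1}}/\rho_{1}\|_{K^{\circ}}\le1+\epsilon,
\end{equation}
then either $K$ is a positive multiple of $L$, or $\cP(K)>\cP(L)$.
\end{proposition}

\begin{proof}
Take $x$ and $y$ as in Lemma~\ref{typical}, and independent. Integration in polar coordinates and Jensen's inequality give
\begin{equation}\label{jensen}
\frac{\cP(K)}{\cP(L)}=\E\big[(\|x\|_{K}\|y\|_{K^{\circ}})^{-N}\big]\ge\big(\E\,\|x\|_{K}\|y\|_{K^{\circ}}\big)^{-N}.
\end{equation}
Write
\[
x=\sum_{j}c_{j}\,\omega_{j/n},\qquad y=\sum_{j}c_{j}'\,\frac{\omega_{j/n}}{r_{j}}=c_{d}'\,\frac{\omega_{d/n}}{r_{d}}+(1-c_{d}')\,y' .
\]
Here $(c_{j})$ and $(c_{j}')$ are probability vectors. Since $w$ is a homogeneous polynomial of degree $N-d$ with nonnegative coefficients, their laws are mixtures of Dirichlet laws whose parameters are at least $1$ and sum to $N$. Consequently
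\begin{equation}\label{gaps}
\E\,c_{1}\ge1/N,\qquad\E\,c_{d}'\ge1/N .
\end{equation}

Fix $\sigma>0$ so that \eqref{ends} holds with $2\sigma$ in place of $\sigma$. Let $\Omega$ be the event that
\begin{equation}\label{good}
x\prec(1-\sigma)\omega_{t_{2}}+\sigma\omega_{t_{1}},\qquad
y'\prec(1-\sigma)\frac{\omega_{t_{1}}}{\rho_{1}}+\sigma\frac{\omega_{t_{2}}}{\rho_{2}} .
\end{equation}
We claim that $P(\Omega^{c})\le e^{-cn}$ for large $n$. The coefficient $c_{d}'$ equals $y_{n}$ in case (S) and is at most $y_{n-1}-y_{n}$ in case (G). So by Lemma~\ref{typical} we may assume that $x$ and $y'$ are uniformly within any prescribed $\epsilon'$ of $\xi$ and $\zeta$. The corresponding profiles then differ by at most $\epsilon'\min(r,1)$.

Consider the first relation in \eqref{good}. For $r\le\rho_{1}$ the required inequality between profiles is automatic, since $x\le1$. For $r\ge\rho_{1}$, the profile of the right hand side exceeds that of $\xi$ by at least $\sigma(\min(r,\rho_{2})-\rho_{1})$. The excess is also positive at $\rho_{1}$, as $\xi<1$. Hence it is bounded below on $r\ge\rho_{1}$. The second relation is automatic for $r\ge\rho_{2}$, since the profile of $y'$ is at most $1$. For $r\le\rho_{2}$, the profile of the right hand side exceeds that of $\zeta$ by at least $\sigma(\min(r/\rho_{1},1)-r/\rho_{2})$. The excess is also positive at $\rho_{2}$, where the profile of $\zeta$ is less than $1$. Hence it is at least a constant times $r$ on $r\le\rho_{2}$. Taking $\epsilon'$ small proves the claim.

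Now set $\epsilon=\sigma^{2}(1-\rho_{1}/\rho_{2})$ and assume \eqref{near}. We show that
\begin{equation}\label{path}
\|x\|_{K}\|y'\|_{K^{\circ}}\le1\quad\text{on }\Omega .
\end{equation}
Scale $K$ so that $\|\omega_{t_{2}}\|_{K}=1$, and let $\lambda=\|x\|_{K}$. Since $y'\prec\omega_{t_{1}}/\rho_{1}$, we have $\|y'\|_{K^{\circ}}\le1+\epsilon$, so we may suppose that $\lambda\ge1-\epsilon$. Choose $a\in s(K^{\circ})$ with $\ip ax=\lambda$, and let $A$ be its profile. By \eqref{good},
\[
\lambda\le(1-\sigma)A(\rho_{2})+\sigma A(\rho_{1})\le A(\rho_{2})\le1 .
\]
It follows that $A(\rho_{1})\ge1-\epsilon/\sigma=1-\sigma(1-\rho_{1}/\rho_{2})$. Let $U$ be the profile of the second right hand side in \eqref{good}. It is linear on $[0,\rho_{1}]$ and on $[\rho_{1},\rho_{2}]$, it is constant afterwards, and
\[
U(\rho_{1})=1-\sigma(1-\rho_{1}/\rho_{2}),\qquad U(\rho_{2})=1 .
\]
Thus $\lambda U\le A$ at $\rho_{1}$ and $\rho_{2}$, and then everywhere, because $A$ is concave and nondecreasing. So $\lambda y'\prec a$, which gives \eqref{path}.

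Finally, put $\varphi_{j}=\|\omega_{j/n}\|_{K}$ and $\delta=1-\varphi_{1}/\varphi_{d}$. We have $\varphi_{1}\le\dots\le\varphi_{d}\le n^{2}\varphi_{1}$. By sublinearity and \eqref{fund},
\[
\|x\|_{K}\le\varphi_{d}(1-c_{1}\delta),\qquad\|y\|_{K^{\circ}}\le1/\varphi_{1},\qquad\|\omega_{d/n}/r_{d}\|_{K^{\circ}}\le1/\varphi_{d}.
\]
If $\delta=0$, the first two bounds, valid for all normalized spectra, show that $K\supset L/\varphi_{1}$ and $K^{\circ}\supset\varphi_{1}L^{\circ}$. Then $K=L/\varphi_{1}$. If $\delta>0$, they show that $\|x\|_{K}\|y\|_{K^{\circ}}\le1+n^{2}\delta$ always. On $\Omega$ we have, by \eqref{path},
\[
\|x\|_{K}\|y\|_{K^{\circ}}\le c_{d}'(1-c_{1}\delta)+1-c_{d}'=1-c_{1}c_{d}'\delta .
\]
Using independence and \eqref{gaps},
\[
\E\,\|x\|_{K}\|y\|_{K^{\circ}}\le1-\delta\big(N^{-2}-(n^{2}+1)e^{-cn}\big).
\]
This is less than $1$ for all $n$ beyond a threshold independent of $K$, and \eqref{jensen} concludes.
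\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Positive multiples of $L$ and $L^{\circ}$ give equality. Suppose that for infinitely many $n$ there is another invariant body $K=K_{n}$ with $\cP(K)\le\cP(L)$. By Lemma~\ref{typical}, $V(K)V(K^{\circ})\le\kappa+o(1)$. Lemma~\ref{lower}, applied to $K$ and to $K^{\circ}$, yields $a\in s(K^{\circ})$ and $b\in s(K)$ with
\[
\kappa D(a)D(b)\ge1-o(1).
\]
Let $A,B$ be their profiles. Let $\hat a\in\cC_{2}$ have the profile which interpolates $A$ linearly between $0,\rho_{1},\rho_{2}$ and is constant afterwards, and define $\hat b$ likewise. Then $\hat a\prec a$ and $\hat b\prec b$. Also $D(\hat a)=D(a)$ and $D(\hat b)=D(b)$, since $h_{k}\in\cC_{2}$. By Lemma~\ref{plane},
\[
1\ge\ip ab\ge\ip{\hat a}{\hat b}\ge\kappa D(\hat a)D(\hat b)\ge1-o(1).
\]
Scale $K$ so that $D(\hat a)=1$. Then $\hat a$ and $\hat b$ stay bounded in $\cC_{2}$. Along a subsequence they converge to a pair with scalar product $1$ which gives equality in Lemma~\ref{plane}. After exchanging $K$ and $K^{\circ}$ if necessary, there is $\alpha>0$ with
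\[
\hat a\to\alpha\,\omega_{t_{1}}/\rho_{1},\qquad\hat b\to\omega_{t_{2}}/\alpha .
\]
In particular $A(\rho_{1})B(\rho_{2})/\rho_{2}\to1$. Since $A(\rho_{1})\omega_{t_{1}}/\rho_{1}\prec a$ and $B(\rho_{2})\omega_{t_{2}}/\rho_{2}\prec b$,
\[
\|\omega_{t_{2}}\|_{K}\,\|\omega_{t_{1}}/\rho_{1}\|_{K^{\circ}}\le\frac{\rho_{2}}{A(\rho_{1})B(\rho_{2})}\to1 .
\]
For large $n$ this contradicts Proposition~\ref{local}.
\end{proof}

\begin{remark}
The argument as written gives no explicit value of $n_{0}$, and we do not know whether the inequality of Theorem~\ref{main} holds for every $n$.
\end{remark}

\begin{corollary}
Let $B_{n}$ be the Euclidean unit ball of the matrix space. The minimum over all invariant bodies satisfies
\[
\lim_{n\to\infty}\ \min_{K}\left(\frac{\cP(K)}{\cP(B_{n})}\right)^{1/N}=
\begin{cases}\pi/4&\text{in case {\rm(S)}},\\ 1/\sqrt e&\text{in case {\rm(G)}}.\end{cases}
\]
\end{corollary}

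\begin{proof}
Among probability measures with second moment at most $1$, the semicircular law maximizes $\chi$, with value $-1/4$ \cite[Section 5.3]{HP}. The first part of the proof of Lemma~\ref{typical} therefore gives $V(B_{n})\to e^{-1/4}$. By Theorem~\ref{main}, the limit is that of $V(L)V(L^{\circ})/V(B_{n})^{2}$, which is $\kappa\sqrt e$.
\end{proof}

\end{document}
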